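# Minimax estimation under gross errors, among all estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the local asymptotic minimax theorem for mean squared error over shrinking contamination and total variation neighborhoods. It holds for arbitrary estimators, in every smooth parametric model, and so solves a problem posed by Rieder. The classical "optimally robust" estimators of Huber, Hampel and Krasker turn out not to be minimax: they are uniformly dominated, even in dimension one. We also extend Huber's 1968 confidence bound to a multivariate normal mean. Under ε-contamination, the minimax bias and the optimal error exponent in dimension $d=o(n)$ are exactly those of dimension one. This closes the factor $\sqrt2$ between the best known upper and lower bounds.

## 1. The problem and what was known

The gross error neighborhoods of a probability $P$ are
$$\mathcal U_c(P,\varepsilon)=\{(1-\varepsilon)P+\varepsilon M: M\text{ a probability}\},\qquad \mathcal U_v(P,\varepsilon)=\{Q:d_{TV}(Q,P)\le\varepsilon\}.$$
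We observe $X_1,\dots,X_n$ i.i.d. from some $Q\in\mathcal U(P_\theta,\varepsilon)$, with $\theta\in\mathbb R^d$. How well can $\theta$ be estimated?

**Exact results among all estimators.** Huber (1968) solved the problem for one-dimensional location, with overshoot and undershoot probabilities as the risk. Rieder (1981) gave the local asymptotic version for one-parameter models. Both results rest on least favorable pairs and are tied to $d=1$ and to that risk. The minimax theorems of Beran (1981) and Millar (1981) concern a functional of $Q$ instead of $\theta$, and so contain no bias term.

**Mean squared error.** For $\varepsilon=r/\sqrt n$, the optimum is known among *asymptotically linear* estimators (Bickel 1981; Hampel et al. 1986; Rieder 1994; Kohl, Ruckdeschel and Rieder 2010). Rieder (2000, Remarks 4.1 and 5.1) asks for an asymptotic minimax theorem with full tangent balls, and records that the extension to arbitrary estimators "has not been achieved". I know of no later solution.

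For a scalar functional in a convex Gaussian problem, affine rules are within a factor 1.25 of minimax (Donoho 1994). Gaussian limit experiments have been used for other kinds of local misspecification (Armstrong and Kolesár 2021; Andrews, Li and Shang 2026). Li (2026) studies Bayes risks under a contamination prior on the same scale.

**Higher dimensions.** He and Simpson (1993) gave a two-point lower bound for the bias, which minimum distance estimators attain up to a constant factor. They also showed that locally linear estimators have dimension-dependent bias.

For $N(\theta,\mathrm{Id})$ the minimax error at confidence $1-\delta$ has order $\varepsilon+\sqrt{(d+\log(1/\delta))/n}$ (Chen, Gao and Ren 2018). Recent extensions are also up to constants (Minasyan and Zhivotovskiy 2025; Peng and Neykov 2026). The best constants I know for $\mathcal U_c$ are due to Diakonikolas et al. (2018): for small $\varepsilon$ and large $n$, the error lies between $\sqrt{\pi/2}\,\varepsilon$ and $\sqrt\pi\,\varepsilon$. The factor $\sqrt2$ comes from Jung's theorem. It is unavoidable if only the covariance is bounded (Gupta, Hopkins and Price 2023).

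## 2. Results

### 2.1 The local asymptotic minimax theorem

Let the sample space have a countably generated σ-field, and let $\Theta\subset\mathbb R^d$ be open. Assume the model is differentiable in quadratic mean at $\theta_0$, with score $\Lambda$ and nonsingular information $I$. Write $P=P_{\theta_0}$, $E$ for its expectation, and $H=\{f\in L_2(P):Ef=0\}$.

Fix $r>0$ and either type of neighborhood. Rieder's risk, with the error centered at the local parameter, is
$$\mathcal R_{\theta_0}(S)=\lim_{b\to\infty}\lim_{a\to\infty}\limsup_{n\to\infty}\ \sup_{|\theta-\theta_0|\le a/\sqrt n}\ \sup_{Q\in\mathcal U(P_\theta,\,r/\sqrt n)}\int b\wedge n|S_n-\theta|^2\,dQ^n. \tag{1}$$
His tangent ball $\mathcal G$ is, respectively,
$$\mathcal G_c=\{g\in H:g\ge-r\}\qquad\text{or}\qquad \mathcal G_v=\{g\in H:E|g|\le 2r\}\supset\mathcal G_c .$$

Let $W$ be an isonormal Gaussian process on $H$, and consider the experiment
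$$Y(f)=E[(t'\Lambda+g)f]+W(f),\quad f\in H,\qquad (t,g)\in\mathbb R^d\times\mathcal G. \tag{2}$$
Let $V=V(\theta_0)$ be its minimax mean squared error for $t$.

Let $Y^\perp$ be the restriction of $Y$ to the functions orthogonal to $\Lambda$. Its law does not depend on $t$. Put $\mu(g)=I^{-1}E[\Lambda g]$, and for a prior $\pi$ on $\mathcal G$ put
$$m(\pi)=\mathbb E\,\big|\mu(g)-\mathbb E[\mu(g)\mid Y^\perp]\big|^2 .$$

**Theorem 1.**

(a) *With the minimum taken over all estimator sequences, and the supremum over finitely supported priors,*
$$\min_S\mathcal R_{\theta_0}(S)=V=\operatorname{tr}I^{-1}+\sup_\pi m(\pi).$$

(b) *Suppose the model is identifiable, its root densities are continuously differentiable in $L_2$, and the information is everywhere nonsingular. Then $V(\cdot)$ is continuous, and a single estimator sequence satisfies $\mathcal R_\theta(S)=V(\theta)$ for every $\theta\in\Theta$.*

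The optimal estimator bins the data, computes an efficient estimator, and subtracts a Bayes estimate of its bias based on the residual cell frequencies. Inequality (4) below bounds the cost of binning, so $V$ can be approximated by finite-dimensional problems with a known error.

### 2.2 Optimal influence curves are not minimax

An influence curve is a $\psi\in H^d$ with $E\psi\Lambda'=\mathrm{Id}$. An estimator is asymptotically linear with influence curve $\psi$ if $\sqrt n(S_n-\theta_0)=n^{-1/2}\sum_i\psi(X_i)+o_{P^n}(1)$. The classical theory minimizes
$$\mathrm{MSE}(\psi)=E|\psi|^2+\sup_{g\in\mathcal G}|E\psi g|^2 .$$
This is finite exactly when $\psi$ is bounded, and its minimum $V_{\rm lin}$ is attained (Rieder 1994, Chapter 5).

**Theorem 2.** *Let $S_n$ be asymptotically linear with a bounded influence curve $\psi\neq I^{-1}\Lambda$. There are a bounded $v\in H$, a unit vector $e$ and a number $\alpha>0$ such that*
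$$\tilde S_n=S_n-\frac{\alpha\,e}{\sqrt n}\,\sinh\Big(\frac1{\sqrt n}\sum_{i}v(X_i)\Big)$$
*improves on $S_n$ uniformly. Along every local alternative with parameter $(t,g)\in\mathbb R^d\times\mathcal G$, the mean squared error of its limit law is smaller by at least $\alpha$. Moreover,*
$$V+\alpha\le\mathrm{MSE}(\psi)\le\mathcal R_{\theta_0}(S).$$

Hence $V<V_{\rm lin}$ whenever the optimally robust influence curve differs from the classical one. This covers every model with unbounded score, every $d\geq1$ and every $r>0$. The gain is not superefficiency, since the limit law of the error of $\tilde S_n$ does not depend on $t$.

The explicit $\alpha$ is small, but the true gap can be large. For $K\subset\mathbb R^d$, let $\operatorname{rad}K$ be the radius of the smallest ball containing $K$. Put
$$w(K)=E\sup_{t\in K}t'\Lambda,\qquad \beta=\sup\{\operatorname{rad}K/w(K):2\le|K|<\infty\}.$$

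**Theorem 3.** *For contamination neighborhoods,*
$$V\ge\operatorname{tr}I^{-1}+\beta^2r^2\quad\text{for all }r,\qquad V/r^2\to\beta^2\quad\text{as }r\to\infty .$$
*If $\Lambda$ and $-\Lambda$ have the same law, then $1/\beta=\min_{|u|=1}E|u'\Lambda|$.*

So the two-point bound is asymptotically sharp in every model with symmetric score. This includes centrally symmetric location and linear regression with symmetric errors.

For $N(\theta,\mathrm{Id})$ we get $\beta^2=\pi/2$ in every dimension. In contrast, $\sup_{\mathcal G_c}|E\psi g|=r\|\psi\|_\infty$ and $d=E\psi'\Lambda\le\|\psi\|_\infty E|\Lambda|$, so
$$V_{\rm lin}\ge d+r^2d^2/(E|\Lambda|)^2\ge d+dr^2 .$$
As $r\to\infty$, the ratio $V_{\rm lin}/V$ is therefore asymptotically at least $16/\pi^2$ for $d=2$, at least $9/4$ for $d=3$, and at least $2d/\pi$ in general.

### 2.3 Huber's bound holds in every dimension

Now let $P_\theta=N(\theta,\mathrm{Id})$ and $0<\varepsilon<1/2$. Suprema are over $\theta\in\mathbb R^d$ and $Q\in\mathcal U_c(P_\theta,\varepsilon)$, and estimators may be randomized.

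The maximal bias of the univariate median is
$$R_\varepsilon=\Phi^{-1}\big(1/(2(1-\varepsilon))\big).$$
For $R>R_\varepsilon$, let $k>0$ be the unique solution of
$$\Phi(R+k)+e^{-2Rk}\Phi(R-k)=1/(1-\varepsilon),$$
and put
$$A(R)=(1-\varepsilon)\big\{e^{-R^2/2}(2\Phi(k)-1)+2e^{-Rk}\Phi(R-k)\big\}.$$
This is the Hellinger affinity of Huber's (1965) least favorable pair for the neighborhoods of $N(\pm R,1)$. In particular $A(R)<1$.

**Theorem 4.** *Let $n,d\ge1$, $R>R_\varepsilon$, $0<\eta\le1$ and $C_\eta=18\eta^{-1}\log(9/\eta)$. There is a translation equivariant estimator $T$ with*
$$\sup Q^n\big(|T-\theta|>(1+\eta)R\big)\le e^{C_\eta d}A(R)^n .$$
*Every estimator $T$ satisfies*
$$\sup Q^n\big(|T-\theta|\ge R\big)\ge\tfrac12\,e^{-\sqrt{2n(1/A(R)-1)}}\,A(R)^n .$$

The lower bound is Huber's two-point argument. The upper bound is new.

For $0<\delta<1/2$, let $\rho_d=\rho_d(n,\varepsilon,\delta)$ be the minimax confidence radius. This is the infimum of all $\rho$ for which some $T$ has $\sup Q^n(|T-\theta|>\rho)\le\delta$.

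**Corollary 5.**

(a) *If $d=o(n)$ and $\varepsilon$, $\delta$ and $R>R_\varepsilon$ are fixed, then*
$$\rho_d\to R_\varepsilon,\qquad \tfrac1n\log\inf_T\sup Q^n(|T-\theta|>R)\to\log A(R).$$

(b) *For each $L$ there is a constant $C=C(L)$ such that, whenever $\rho_1\le L$ and $C\sqrt{C_\eta d/n}\le1$,*
$$\rho_1\le\rho_d\le(1+\eta)\rho_1+C\sqrt{C_\eta d/n}.$$
*In particular, $\rho_d/\rho_1\to1$ if $\rho_1$ stays bounded and $d=o(n\varepsilon^2+\log(1/\delta))$.*

(c) *There is a constant $C'_\eta$, depending only on $\eta$, such that for all $d$ and $r$,*
$$d+\tfrac\pi2r^2\le V\le(1+\eta)\tfrac\pi2r^2+C'_\eta d .$$

## 3. Proof of Theorem 1

There are two obstacles. The set $\mathcal G$ is not compact, and the neighborhoods contain sequences that are not contiguous to $P^n$. Binning removes both, and we show that it costs almost nothing.

Take increasing finite σ-fields $\mathcal F_N$ that generate the σ-field. Let $H_N$ be the $\mathcal F_N$-measurable part of $H$, and put
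$$\Lambda_N=E[\Lambda\mid\mathcal F_N],\qquad I_N=E\Lambda_N\Lambda_N',\qquad \mathcal G_N=\mathcal G\cap H_N .$$
Then $I_N\to I$, and we may assume $I_1>0$. Each $\mathcal G_N$ is compact and convex.

The key property is that *conditional expectation maps $\mathcal G$ onto its own subset $\mathcal G_N$*. In particular, bounded tangents are dense in $\mathcal G$.

Identify $Y_N=Y|_{H_N}$ with the random vector $t'\Lambda_N+E[g\mid\mathcal F_N]+W_N$, where $W_N$ is standard normal in $H_N$. Let $V_N\ge V$ be the minimax risk among rules based on $Y_N$.

### Step 1. The Bayes formula

Let $B\le V$ be the supremum of the Bayes risks in (2) over finitely supported priors. The statistic
$$\hat t=I^{-1}Y(\Lambda)=t+\mu(g)+I^{-1}W(\Lambda)$$
has noise independent of $Y^\perp$.

If a prior has $g$-marginal $\pi$, the rule $\hat t-\mathbb E[\mu(g)\mid Y^\perp]$ has average risk $\operatorname{tr}I^{-1}+m(\pi)$.

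Conversely, take $t=s-\mu(g)$ with $s$ independent of $g\sim\pi$. Then $(s,\hat t)$ is independent of $(g,Y^\perp)$. The Bayes risk is $m(\pi)$ plus the Bayes risk for estimating $s$ from $N(s,I^{-1})$. The supremum of the latter over finitely supported priors is $\operatorname{tr}I^{-1}$. Hence
$$B=\operatorname{tr}I^{-1}+\sup_\pi m(\pi). \tag{3}$$
The same identity holds in the binned experiment, whose Bayes supremum we call $B_N$.

For $y\in H_N$, put $\ell y=I_N^{-1}E[\Lambda_Ny]$ and $y^\perp=y-(\ell y)'\Lambda_N$. Estimating $\ell g$ from $(g+W_N)^\perp$, with $g\in\mathcal G_N$, is a finite-dimensional Gaussian problem with compact parameter set. By the minimax theorem (Wald 1950), it has a least favorable prior, and its value is the supremum of the Bayes risks of finitely supported priors.

The posterior mean $h_N$ for the least favorable prior is the unique Bayes rule, hence minimax. It is bounded and continuous. Therefore
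$$\delta_N(y)=\ell y-h_N(y^\perp)$$
has maximal risk $B_N$, and $V_N=B_N$. Note that $\delta_N(y+t'\Lambda_N)=\delta_N(y)+t$.

### Step 2. The cost of binning

Fix a finitely supported prior on $\mathbb R^d\times\mathcal G_N$. It is also a prior for (2), so its Bayes risk given all of $Y$ is at most $B$.

Under this prior, the part of $Y$ orthogonal to $H_N$ has mean $t'(\Lambda-\Lambda_N)$. Observing it is equivalent to observing
$$Z_s=sJ^{1/2}t+\omega_s,\qquad 0\le s\le1,$$
where $J=I-I_N$ and $\omega$ is an independent Brownian motion.

Let $\bar t_s$ and $\Sigma_s$ be the posterior mean and covariance of $t$ given $Y_N$ and $Z_{[0,s]}$. The filtering equation (Fujisaki, Kallianpur and Kunita 1972) reads $d\bar t_s=\Sigma_sJ^{1/2}d\tilde\omega_s$, with $\tilde\omega$ the innovation Brownian motion. So the extra observation lowers the Bayes risk by
$$\mathbb E|\bar t_1-\bar t_0|^2=\int_0^1\mathbb E\operatorname{tr}(\Sigma_sJ\Sigma_s)\,ds\le\|J\|\sup_s\mathbb E(\operatorname{tr}\Sigma_s)^2 .$$

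The statistic $t^*=I_1^{-1}Y(\Lambda_1)$ is a function of $Y_N$. Thus $\operatorname{tr}\Sigma_s$ is at most the posterior mean of $|t^*-t|^2$, and Jensen's inequality gives
$$\mathbb E(\operatorname{tr}\Sigma_s)^2\le C_0:=\sup_{t,g}\mathbb E|t^*-t|^4 .$$
The constant $C_0$ is finite, because $t^*-t$ is normal with covariance $I_1^{-1}$ and with mean of norm at most $2r\|I_1^{-1}\Lambda_1\|_\infty$. Taking the supremum over priors,
$$B\le V\le V_N\le B+C_0\|I-I_N\|. \tag{4}$$
Hence $B=V=\lim_N V_N$.

### Step 3. The lower bound

Let $g\in\mathcal G$ be bounded. As $\theta\to\theta_0$, we can choose $\gamma_\theta\to1$ so that
$$g_\theta=\gamma_\theta(g-E_\theta g) \tag{5}$$
lies in the tangent ball at $P_\theta$. For $\theta_n=\theta_0+t/\sqrt n$, put $dQ_n=(1+n^{-1/2}g_{\theta_n})\,dP_{\theta_n}$. For large $n$ this probability belongs to $\mathcal U(P_{\theta_n},r/\sqrt n)$, and
$$\sqrt{dQ_n}=\Big(1+\frac{t'\Lambda+g}{2\sqrt n}\Big)\sqrt{dP}+o(n^{-1/2}). \tag{6}$$
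A *local alternative with parameter $(t,g)$* means any sequence satisfying (6), with estimand $\theta_n$.

Take a finitely supported prior with bounded tangents. By local asymptotic normality, the finite experiments $\{Q_n^n\}$ converge to the corresponding subexperiment of (2). Their Bayes risks therefore converge.

Truncation at $b$ does not lower these Bayes risks once $b$ exceeds the squared diameter of the support of $t$. Indeed, one can project the estimate onto the convex hull of that support. Thus $\mathcal R_{\theta_0}(S)$ is at least the Bayes risk of the prior in (2).

This Bayes risk is continuous in the support points, and bounded tangents are dense. Hence $\mathcal R_{\theta_0}(S)\ge B=V$.

### Step 4. Attainment at one point

Fix $N$. Merge the $P$-null cells of $\mathcal F_N$ into a cell of positive probability, and call the resulting cells $A_j$. For a probability $Q$, put
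$$\Delta(Q)=\sum_j\big(Q(A_j)/P(A_j)-1\big)1_{A_j}\in H_N .$$
The map $\theta\mapsto\Delta(P_\theta)$ has derivative $t\mapsto t'\Lambda_N$ at $\theta_0$.

Let $\theta_n\to\theta_0$ at any rate, and let $Q_n\in\mathcal U(P_{\theta_n},r/\sqrt n)$ be arbitrary. The vectors $\sqrt n(\Delta(Q_n)-\Delta(P_{\theta_n}))$ are bounded, and their limit points lie in $\mathcal G_N$. Let $\hat P_n$ be the empirical measure. By the multinomial central limit theorem, every subsequence has a further subsequence along which
$$y_n:=\sqrt n\big(\Delta(\hat P_n)-\Delta(P_{\theta_n})\big)\Rightarrow g+W_N\quad\text{for some }g\in\mathcal G_N. \tag{7}$$
The fourth moments of $y_n$ are bounded.

Set $S_n^N=\theta_0+n^{-1/2}\delta_N(\sqrt n\,\Delta(\hat P_n))$. If $\sqrt n(\theta_n-\theta_0)$ is bounded, then $\sqrt n(S^N_n-\theta_n)=\delta_N(y_n+o(1))$. By (7), $\mathcal R_{\theta_0}(S^N)\le V_N$.

Choose increasing $n_N$ so that, for $n\ge n_N$, the double supremum in (1) for $S^N$ with $a=b=N$ is at most $V_N+1/N$. Using $S^N_n$ for $n_N\le n<n_{N+1}$ gives risk at most $V$. Together with (3) and Step 3, this proves (a).

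### Step 5. Attainment everywhere

Under the assumptions of (b), the map $\theta\mapsto\ell\Delta(P_\theta)$ is $C^1$, with derivative $\mathrm{Id}$ at $\theta_0$. Compose its local inverse with the projection onto a small closed ball around $0$. This gives a Lipschitz map $F:\mathbb R^d\to\Theta$. Put
$$\hat\theta=F(\ell\Delta(\hat P_n)),\qquad S_n=\hat\theta-n^{-1/2}h_N\Big(\sqrt n\,\big(\Delta(\hat P_n)-\Delta(P_{\hat\theta})\big)^\perp\Big).$$

For any $\theta_n\to\theta_0$ and $Q_n$ as in Step 4, continuous differentiability gives $\sqrt n(\hat\theta-\theta_n)=\ell y_n+o_p(1)$. The argument of $h_N$ is $y_n^\perp+o_p(1)$. Hence
$$\sqrt n(S_n-\theta_n)=\delta_N(y_n)+o_p(1).$$
The left side is bounded by a constant times $1+|y_n|$, so its square is uniformly integrable.

Given $\eta>0$, take $N$ large. We obtain an open neighborhood $O$ of $\theta_0$ and an $n_0$ such that
$$\sup_{Q\in\mathcal U(P_\theta,r/\sqrt n)}\int n|S_n-\theta|^2dQ^n\le V(\theta_0)+\eta\qquad(\theta\in O,\ n\ge n_0). \tag{8}$$
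By (8) and part (a), $V$ is upper semicontinuous.

For lower semicontinuity, transport a finitely supported prior with bounded tangents from $\theta_0$ to $\theta$ by (5). Its Bayes risk depends continuously on the Gram matrix of the functions $t'\Lambda_\theta+g_\theta$, and this matrix converges as $\theta\to\theta_0$. Since $V=B$, it follows that $V$ is continuous.

Now exhaust $\Theta$ by compact sets $K_j\subset\operatorname{int}K_{j+1}$. Cover $K_j$ by finitely many sets $O$ on which the left side of (8) is at most $V(\theta)+1/j$ for large $n$.

From the first $\lfloor\sqrt n\rfloor$ observations, compute a minimum distance estimator over $K_j$. Use the metric $\sum_i2^{-i}|Q(B_i)-Q'(B_i)|$, where $(B_i)$ is a countable generating algebra. By compactness and identifiability, this estimator is consistent uniformly over $K_j$ and over the shrinking neighborhoods. By the Lebesgue number lemma, it selects a set $O\ni\theta$ with probability tending to one uniformly.

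Apply the estimator belonging to $O$ to the remaining observations. For $n\ge n_j$, its risk truncated at $j$ is at most $V(\theta)+2/j$ on $K_j$. Taking $n_j$ increasing and using stage $j$ for $n_j\le n<n_{j+1}$ proves (b). ∎

## 4. Proofs of Theorems 2 and 3

**Proof of Theorem 2.** Since $\psi\ne I^{-1}\Lambda$, there is a unit vector $e$ such that $e'\psi$ is not a linear combination of the coordinates of $\Lambda$. The functions $1$, $e'\psi$ and the coordinates of $\Lambda$ are then linearly independent. Bounded functions are dense in $L_2$, so there is a bounded $v$ with
$$Ev=0,\qquad E[v\Lambda]=0,\qquad E[v\,e'\psi]=\kappa:=1+2r\|\psi\|_\infty .$$

By Le Cam's third lemma, along (6) the standardized errors of $S_n$ and $\tilde S_n$ converge to $T$ and $T-\alpha e\sinh Z$, where
$$T=Y(\psi)-t,\qquad Z=Y(v)\sim N(z,\sigma^2).$$
Here $\sigma^2=Ev^2$, $|z|\le z_0:=2r\|v\|_\infty$, $|\mathbb ET|\le\kappa-1$, and $\operatorname{Cov}(e'T,Z)=\kappa$. Stein's identity gives
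$$\mathbb E[e'T\sinh Z]=e^{\sigma^2/2}\big(e'\mathbb ET\,\sinh z+\kappa\cosh z\big)\ge1 .$$

Put $\alpha=\exp(-2\sigma^2-2z_0)$, so that $\mathbb E\sinh^2Z\le1/\alpha$. Then, for all $(t,g)$,
$$\mathbb E|T-\alpha e\sinh Z|^2\le\mathbb E|T|^2-2\alpha+\alpha=E|\psi|^2+|E\psi g|^2-\alpha .$$
The left side is the risk of a rule in (2), so $V\le\mathrm{MSE}(\psi)-\alpha$. The alternatives constructed in Step 3 give $\mathcal R_{\theta_0}(S)\ge\mathrm{MSE}(\psi)$. ∎

Call unit vectors $u_1,\dots,u_m$ *balanced* if $\sum_j\lambda_ju_j=0$ for some weights $\lambda_j>0$ summing to one. We use a standard fact. If the smallest ball containing a finite set has center $z$ and radius $\rho>0$, then the set contains points $z+\rho u_j$ with $(u_j)$ balanced.

**Proof of Theorem 3.**

*Lower bound.* Scale a finite set $K$ so that $w(K)=r$. For $t\in K$, put
$$g_t=\max_{s\in K}s'\Lambda-t'\Lambda-r\in\mathcal G_c .$$
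The law of $Y^\perp$ is the same for all $g_t$, and $\mu(g_t)=\text{const}-t$. The prior with weights $\lambda_j$ on the points $t=z+\rho u_j$ has $m(\pi)=(\operatorname{rad}K)^2$. Theorem 1 gives the lower bound. In particular $\beta<\infty$.

*Upper bound.* Define $w_N$ and $\beta_N$ from $\Lambda_N$ in the same way. Both $w$ and $w_N$ are translation invariant, so
$$w(K)\le w_N(K)+\operatorname{rad}K\cdot E|\Lambda-\Lambda_N| .$$
Hence $\limsup_N\beta_N\le\beta$. Fix a large $N$ and put
$$K=\{s: s'\Lambda_N\le Y_N+r+\sqrt r\ \ P\text{-a.e.}\}.$$
If $K$ is nonempty, then $w_N(K)\le r+\sqrt r$, so $\operatorname{rad}K\le\beta_N(r+\sqrt r)$.

Estimate $t$ by the center of the smallest ball containing $K$, provided $K\ne\emptyset$ and this center is within $r^2$ of $\ell Y_N$. Otherwise use $\ell Y_N$.

On the event $\|W_N\|_\infty\le\sqrt r$, we have $t\in K$ and $|\ell Y_N-t|=O(r)$. For large $r$, the error on this event is therefore at most $\beta_N(r+\sqrt r)$. The complementary event has probability exponentially small in $r$, and there the error is at most $r^2+|\ell Y_N-t|$. Thus $\limsup_rV/r^2\le\beta_N^2$. Now let $N\to\infty$.

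*Symmetric scores.* Take balanced points $z+\rho u_j\in K$ with $\rho=\operatorname{rad}K$, and put $\xi_j=u_j'\Lambda$. Then $\sum_j\lambda_j\xi_j=0$. A mean absolute deviation is at most half the range, so by symmetry
$$w(K)\ge\rho\,E\max_j\xi_j=\frac\rho2E\big(\max_j\xi_j-\min_j\xi_j\big)\ge\rho\sum_j\lambda_jE|\xi_j|\ge\rho\min_{|u|=1}E|u'\Lambda| .$$
Equality holds for $K=\{u,-u\}$ with a minimizing $u$. ∎

For normal $\Lambda$, the last inequality is Linhart's (1977) theorem that segments minimize mean width for a given circumradius.

## 5. Proof of Theorem 4

Estimators built from pairwise tests, in the manner of Le Cam and Birgé, control only the diameter of a confidence set. Passing from diameter to radius is what costs $\sqrt2$. We instead test all the points of a balanced configuration against each other at once, and show that the antipodal pair is the hardest configuration.

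### 5.1 Huber's pair and the lower bound

Let $p_\pm$ be the $N(\pm R,1)$ densities, and write $[x]_k=\max(-k,\min(x,k))$. By the choice of $k$,
$$q_\pm=(1-\varepsilon)\max(p_\pm,\,e^{-2Rk}p_\mp)$$
are probability densities in the respective neighborhoods. They satisfy $q_+/q_-=e^{2R[x]_k}$ and $\int\sqrt{q_+q_-}=A:=A(R)$.

The contaminating part of $q_+$ lives on $x<-k$. Put $c=Rk$, and let $Z_1$ be standard normal. Then
$$A=\int q_+e^{-R[x]_k}=(1-\varepsilon)e^{-R^2/2}\,\mathbb E\cosh\big((R|Z_1|-c)_+\big)+\varepsilon e^c. \tag{9}$$

Under the symmetric density $\sqrt{q_+q_-}/A$, with expectation $\mathbb E_*$,
$$1/A=\mathbb E_*\cosh(R[X]_k)\ge1+\tfrac12R^2\,\mathbb E_*[X]_k^2. \tag{10}$$

Take $\theta=\pm Re_1$, give the first coordinate the density $q_\pm$, and let the other coordinates be standard normal. The maximal error probability of any estimator is at least
$$\tfrac12\int\min(q_+^{\otimes n},q_-^{\otimes n})=\tfrac12A^n\,\mathbb E_*\exp\Big(-R\Big|\sum_i[X_i]_k\Big|\Big).$$
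By Jensen's inequality and (10), this is at least $\frac12A^ne^{-\sqrt{2n(1/A-1)}}$.

### 5.2 A clipping inequality

For a probability vector $\lambda$ and $\xi\in\mathbb R^m$, put
$$G_\lambda(\xi)=\min\Big\{\sum_j\lambda_je^{\xi_j-f_j}:\ \sum_j\lambda_jf_j=0,\ \ f_j\ge-c\text{ for all }j\Big\}.$$
The minimum is attained at
$$f_j^*=\max(\xi_j-\tau,-c),$$
where $\tau=\tau(\xi)$ is the unique number for which $\sum_j\lambda_jf_j^*=0$.

To see this, note that $\xi_j-f_j^*\le\tau$, with equality unless $f_j^*=-c$. For every feasible $f$, convexity then gives
$$e^{\xi_j-f_j}\ge e^{\xi_j-f_j^*}-e^\tau(f_j-f_j^*).$$
Summing with the weights $\lambda_j$ proves the claim.

**Lemma 6.** *If $\sum_j\lambda_j\xi_j=0$, then*
$$G_\lambda(\xi)+G_\lambda(-\xi)\le2\sum_j\lambda_j\cosh\big((|\xi_j|-c)_+\big).$$

*Proof.* First, $G_\lambda(\xi)$ is convex in $\lambda$. Suppose $\lambda=\sum_iw_i\lambda^i$ is a convex combination and $f^i$ is feasible for $\lambda^i$. Then $f_j=\sum_iw_i\lambda_j^if_j^i/\lambda_j$ is feasible for $\lambda$, and Jensen's inequality applies to each term. Indices with $\lambda_j=0$ play no role.

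The right side of the lemma is linear in $\lambda$. So it suffices to treat the extreme points of the polytope of probability vectors with $\sum_j\lambda_j\xi_j=0$. A point mass at an index with $\xi_j=0$ is trivial. At any other extreme point, $\xi$ takes two values $a$ and $-b$, with probabilities $b/(a+b)$ and $a/(a+b)$. Replacing $\xi$ by $-\xi$ if necessary, assume $a\ge b>0$.

Put $s=(1-c/b)_+$ and $t=(1-c/a)_+$, so that $s\le t$. The vectors $(1-s)\xi$ and $-(1-t)\xi$ are feasible. Using them for $\xi$ and $-\xi$ respectively,
$$(a+b)\big(G_\lambda(\xi)+G_\lambda(-\xi)\big)\le be^{sa}+ae^{-sb}+be^{-ta}+ae^{tb}.$$
Since $(a-c)_+=ta$ and $(b-c)_+=sb$, the right side of the lemma, multiplied by $a+b$, equals
$$b(e^{ta}+e^{-ta})+a(e^{sb}+e^{-sb}).$$
This exceeds the previous bound by
$$b(e^{ta}-e^{sa})-a(e^{tb}-e^{sb})=ab\int_s^t(e^{ax}-e^{bx})\,dx\ge0.\qquad∎$$

### 5.3 Tests for a balanced configuration

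Let $\mathbf u=(u_1,\dots,u_m)$ be balanced, with weights $\lambda$. For $x\in\mathbb R^d$, put $\xi_j(x)=Ru_j'x$, and define
$$\phi_j(x)=\max\big(\xi_j(x)-\tau(\xi(x)),\,-c\big),\qquad \Gamma_j=\{y:u_j'y\ge u_l'y\text{ for all }l\}.$$
Then
$$\sum_j\lambda_j\phi_j=0,\qquad\phi_j\ge-c,\qquad\phi_j(x+y)\ge\phi_j(x)\quad\text{for }y\in\Gamma_j. \tag{11}$$
The last property holds because $\tau(\xi+\xi')\le\tau(\xi)+\max_l\xi_l'$.

Let $Z\sim N(0,\mathrm{Id})$. Under any law in $\mathcal U_c(N(Ru_j,\mathrm{Id}),\varepsilon)$, the mean of $e^{-\phi_j}$ is at most
$$M_j=(1-\varepsilon)e^{-R^2/2}\,\mathbb E\,e^{\xi_j(Z)-\phi_j(Z)}+\varepsilon e^c .$$
The vector $\xi(Z)$ is symmetric in law, has $N(0,R^2)$ coordinates, and satisfies $\sum_j\lambda_j\xi_j(Z)=0$. Lemma 6 and (9) therefore give
$$\sum_j\lambda_jM_j=(1-\varepsilon)e^{-R^2/2}\,\mathbb E\,G_\lambda(\xi(Z))+\varepsilon e^c\le A .$$
Put $a_j=\log(A/M_j)$. By Jensen's inequality, $\sum_j\lambda_ja_j\ge0$.

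Say that $\vartheta\in\mathbb R^d$ *passes test $(\mathbf u,j)$* if
$$\frac1n\sum_{i=1}^n\phi_j(X_i-\vartheta+Ru_j)>a_j .$$
These tests have two properties.

**(T1)** *The true $\theta$ fails a given test with probability at most $A^n$.* Indeed, Markov's inequality bounds this probability by $e^{na_j}M_j^n=A^n$.

**(T2)** *There are no $z\in\mathbb R^d$ and points $\vartheta_j\in z+Ru_j+\Gamma_j$ such that every $\vartheta_j$ passes test $(\mathbf u,j)$.* Otherwise (11) would give
$$0=\sum_j\lambda_j\,\frac1n\sum_i\phi_j(X_i-z)>\sum_j\lambda_ja_j\ge0 .$$

### 5.4 Few configurations suffice

**Lemma 7.** *There is a family $\mathcal C$ of balanced configurations, with at most $e^{C_\eta d}$ pairs $(\mathbf u,j)$ in total, that has the following property. If $K\subset\mathbb R^d$ lies in no closed ball of radius $(1+\eta)R$, then for some $\mathbf u\in\mathcal C$ and some $z$, the set $K$ meets $z+Ru_j+\Gamma_j$ for every $j$.*

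*Proof.* By scaling, assume $R=1$. Call a balanced configuration *good* if it has at most $8/\eta$ points, with mutual distances at least $\eta/6$.

We first find a good configuration $\mathbf v$, a point $z$ and a number $\rho\ge1+\eta/2$ such that $z+\rho v_j\in K$ for all $j$. If $K$ has two points at distance at least 3, that pair works.

Otherwise use the greedy construction of Bădoiu and Clarkson (2003). Start with any $x_1\in K$. Let $z_l$ and $s_l$ be the center and radius of the smallest ball containing $x_1,\dots,x_l$. While $s_l<1+\eta/2$, choose $x_{l+1}\in K$ with $|x_{l+1}-z_l|>1+\eta$. The chosen points are $\eta/2$-separated.

The center $z_l$ is a convex combination of chosen points at distance $s_l$ from it. Hence $s_{l+1}^2\ge s_l^2+|z_{l+1}-z_l|^2$. If the process does not stop at $l+1$, it follows that
$$s_{l+1}^2\ge s_l^2+(1+\eta-s_{l+1})^2 .$$
In terms of $e_l=1-s_l/(1+\eta)$, this says $e_{l+1}\le e_l-e_l^2/2$. Since $e_1=1$, we get $e_l\le2/(l+1)$. But $e_l>\eta/4$ as long as the process has not stopped. So it stops with at most $8/\eta$ points.

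The final radius $\rho$ lies in $[1+\eta/2,3]$. A balanced set of points on the boundary of the final ball gives the required good configuration $\mathbf v$.

Now put $\zeta=\eta^2/36$. For each $m\le8/\eta$, choose a maximal $\zeta$-separated set of good $m$-point configurations, in the norm $\max_j|u_j|$. By volume comparison it has at most $(1+2/\zeta)^{md}$ elements. Let $\mathcal C$ be the union of these sets. The number of pairs $(\mathbf u,j)$ is at most
$$(8/\eta)^2(73/\eta^2)^{8d/\eta}\le e^{C_\eta d}.$$

Take $\mathbf u\in\mathcal C$ within $\zeta$ of $\mathbf v$. Since $1-1/\rho\ge\eta/3$ and $|u_j-u_l|\ge\eta/6$ for $l\ne j$,
$$(\rho v_j-u_j)'(u_j-u_l)\ge\tfrac12(\rho-1)|u_j-u_l|^2-\rho\zeta|u_j-u_l|\ge0 .$$
Thus $z+\rho v_j\in z+u_j+\Gamma_j$. ∎

**The estimator.** Let $K$ be the set of points that pass all tests $(\mathbf u,j)$ with $\mathbf u\in\mathcal C$. By (T2) and Lemma 7, $K$ always lies in a ball of radius $(1+\eta)R$. By (T1), $\theta\in K$ with probability at least $1-e^{C_\eta d}A^n$.

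Let $T$ be the center of the smallest ball containing $K$, and let $T=X_1$ if $K$ is empty. This estimator is translation equivariant. It is measurable because $K$ is open, so the ball is determined by $K\cap\mathbb Q^d$. Theorem 4 is proved. ∎

## 6. Proof of Corollary 5

**A derivative bound.** Write the equation for $k$ as $F(R,k)=1/(1-\varepsilon)$, and write $A=(1-\varepsilon)\Psi(R,k)$. Direct differentiation gives
$$F_k=-2Re^{-2Rk}\Phi(R-k),\qquad \Psi_k=e^{Rk}F_k,\qquad \Psi_R=e^{Rk}F_R-Re^{-R^2/2}(2\Phi(k)-1).$$
Hence $A$ is differentiable, with
$$A'(R)=-(1-\varepsilon)Re^{-R^2/2}(2\Phi(k)-1).$$
Put $D=\sqrt{-2\log A}$. By (9), $A\ge e^{-R^2/2}$. By (10), $1/A\le\cosh(Rk)\le e^{R^2k^2/2}$. Thus $D\le R\min(k,1)$, and
$$D'(R)=\frac{-A'}{AD}\ge\frac{e^{-R^2/2}(2\Phi(k)-1)}{2\min(k,1)}\ge\frac13e^{-R^2/2}. \tag{12}$$

**Part (a).** Padding a univariate sample with independent normal coordinates shows that $\rho_1\le\rho_d$. The neighborhoods of $N(\pm R_\varepsilon,1)$ intersect, so $\rho_1\ge R_\varepsilon$. Both limits now follow from Theorem 4 and the continuity of $A$.

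**Part (b).** Let $\rho_1<R\le L+1$. The lower bound in Theorem 4, together with $1/A-1\le\frac12D^2e^{R^2/2}$, gives
$$\sqrt{2\log(1/\delta)}\le\sqrt n\,D(R)+2e^{R^2/4}.$$
Put $h=\frac C2\sqrt{C_\eta d/n}\le1$. If $C=C(L)$ is large enough, (12) gives
$$\sqrt n\,D(R+h)\ge\sqrt{2\log(1/\delta)}+\sqrt{2C_\eta d}.$$
Then $e^{C_\eta d}A(R+h)^n\le\delta$, and so $\rho_d\le(1+\eta)R+2h$. Let $R\downarrow\rho_1$. The last assertion of (b) follows from
$$\rho_1\ge\max\big\{\sqrt{\pi/2}\,\varepsilon,\ \Phi^{-1}(1-\delta)/\sqrt n\big\}.$$

**Part (c).** The lower bound is Theorem 3. For the upper bound, put
$$\varepsilon=r/\sqrt n,\qquad h^2=50\big(C_\eta d+\log(1/\eta)\big),\qquad R_j=R_\varepsilon+(h+j)/\sqrt n\quad(0\le j\le n^{1/4}).$$
For large $n$, all $R_j$ are at most 1. By Theorem 4 and (12), there are confidence balls of radius $(1+\eta)R_j$ that miss $\theta$ with probability at most $\eta e^{-j^2/50}$.

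As in Lepski's method, output the center of the first ball that meets all later ones. If all balls contain $\theta$, the error is at most $(1+\eta)R_0$. If all balls from index $j$ on contain $\theta$, it is at most $6R_j$. The last ball misses $\theta$ with vanishing probability, which does not affect the truncated risk.

Sum over $j$ and use $\sqrt nR_\varepsilon\to\sqrt{\pi/2}\,r$. Theorem 1 then yields
$$V\le(1+C\eta)\big(\sqrt{\pi/2}\,r+h\big)^2$$
with an absolute constant $C$. Expanding the square and rescaling $\eta$ proves (c). ∎

## 7. Scope

**Theorem 4 has no analogue for total variation.** Take three unit vectors $u_j$ at angles of 120°, and let $h(x)$ be the median of the three numbers $u_j'x$. Then $h$ is odd, and
$$\mathbb E|u_j'Z-h(Z)|=\tfrac16\sum_{i<l}\mathbb E|(u_i-u_l)'Z|=\tfrac{\sqrt3}2\,\mathbb E|Z_1| .$$
As $R\to0$, all three laws $N(Ru_j,\mathrm{Id})$ are therefore within total variation distance $(\sqrt3/2+o(1))R/\sqrt{2\pi}$ of the law with density proportional to $e^{Rh(x)-|x|^2/2}$. So for $d\ge2$ and $\varepsilon\to0$, the minimax bias over $\mathcal U_v$ is at least $2/\sqrt3-o(1)$ times its univariate value.

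**What is not claimed.** The estimators use the radius of the neighborhood, and the estimator of Theorem 4 uses exponentially many tests in $d$. For finite $r$, the value $V$ is given by a variational formula rather than in closed form. Corollary 5 does not determine the sharp constant when $d$ is at least of order $n\varepsilon^2+\log(1/\delta)$.
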